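\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Growth of Tate--Shafarevich groups]{The growth of Tate--Shafarevich groups in $\Z_p^d$-extensions of global fields}
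\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a $\Z_p^d$-extension of a global field, ramified at finitely many places, and let $A/K$ be an abelian variety with good ordinary reduction at those places. Let $p^{e_n}$ be the order of the $p$-primary Tate--Shafarevich group over the $n$th layer, modulo its divisible part. We prove that $e_n$ is eventually a polynomial in $p^n$ and $n$, of the shape proposed by Greenberg for class numbers, if the Selmer coranks are bounded, or if they are $O(p^n)$ and $A(L)[p^\infty]$ is finite. This covers every elliptic curve over $\Q$, at every good ordinary prime, in the $\Z_p^2$-extension of every imaginary quadratic field. For arbitrary coranks, a polynomial formula holds after two indices of Mordell--Weil type are subtracted from $e_n$. Neither the finiteness of Tate--Shafarevich groups nor a main conjecture is assumed.
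\end{abstract}

\maketitle

\section{Introduction}\label{s:int}
Fix a prime $p$, a global field $K$ of any characteristic, an abelian variety $A/K$, and a $\Z_p^d$-extension $L/K$, $d\geq 1$, with layers $K_n$. We assume throughout that only finitely many places ramify in $L/K$, and that $A$ has good ordinary reduction at each of them. Let $p^{e_n}$ be the order of the quotient of $\Sha(A/K_n)[p^\infty]$ by its maximal divisible subgroup, and let $r_n$ be the corank of the $p^\infty$-Selmer group of $A/K_n$.

Call $(a_n)$ a \emph{Greenberg sequence} if there is a polynomial $P\in\Q[U,V]$, of total degree at most $d$ and of degree at most $1$ in $V$, such that
\begin{equation}\label{e:gr}
a_n=P(p^n,n)\quad\text{for all large } n.
\end{equation}
Greenberg proposed \eqref{e:gr} as the extension to $d\geq2$ of Iwasawa's class number formula, and Cuoco and Monsky \cite{cm81} obtained the two leading terms. The exact formula was proven by Wan \cite{wan19} for class numbers of function fields, and by DuBose and Valli\`eres \cite{dv23} for numbers of spanning trees. In both cases the number in question is essentially the product of the values of one power series at characters of finite order, so a theorem of Monsky \cite{mon81} applies.

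We ask whether $(e_n)$ is a Greenberg sequence. For $d=1$ over number fields, this is part of the theory founded by Mazur \cite{maz72}; see \cite[Theorem 1.10]{gre99} and \cite{lee20}. For $d\geq 2$, the results known to us are asymptotic estimates, such as those of \cite{cm81,mon89} for Iwasawa modules and those of \cite{dl17} for Tate--Shafarevich groups. There are two difficulties. When $r_n>0$, the characteristic power series vanishes at some characters, so $p^{e_n}$ is not a product of its values. Also, the error terms in the control theorem need not be bounded in $n$.

We answer the question affirmatively if $r_n$ is bounded, or if $r_n=O(p^n)$ and $A(L)[p^\infty]$ is finite (Theorem \ref{t:main}). For $d=2$, the condition $r_n=O(p^n)$ just says that the Selmer group over $L$ is cotorsion. In all other cases we prove an exact formula with two explicit correction terms (Theorem \ref{t:growth}), but we do not decide whether $(e_n)$ alone satisfies \eqref{e:gr}.

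The next four subsections state the results of \S\S\ref{s:coh}--\ref{s:index} in turn.

\subsection{Coherent functors}\label{su:icoh}
Write $\Gamma=\Gal(L/K)$, $G_n=\Gal(K_n/K)$ and $\Lambda=\Z_p[[\Gamma]]$. A \emph{lattice} is a free $\Z$-module $W$ of finite rank on which $\Gamma$ acts through some $G_n$. Examples are $\Z[G_n]$ and the ring $\Z[\chi]$ generated by the values of a character $\chi$ of $G_n$.

In \S\ref{s:coh} we adapt Auslander's coherent functors \cite{aus66} to lattices, and we extend Monsky's theorem from power series to such functors. Proposition \ref{p:sum} says that, for a coherent $F$, the lengths of the torsion subgroups of the groups $F(\Z[\chi])$, $\chi\in\hat G_n$ taken up to conjugacy, add up to a Greenberg sequence.

\subsection{The Selmer groups of twists}\label{su:isel}
Each lattice gives an abelian variety $A\otimes W$ over $K$. In \S\ref{s:sel} we show that the dual of its Selmer group is a coherent functor of the dual lattice (Proposition \ref{p:control}). This is a form of the control theorem of Mazur \cite{maz72} and Tan \cite{tan10} in which the error terms are kept exactly. It needs no assumption on torsion points, Tamagawa numbers or anomalous places.

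\subsection{The growth formula}\label{su:igrowth}
For an abelian variety $B$ over a global field $F$, let $T(B/F)$ be the Tate module of its $p^\infty$-Selmer group. For $\chi\in\hat G_n$, let $\epsilon_\chi\in\Q[G_n]$ be the idempotent of its Galois orbit $[\chi]$, and put
$$\mathfrak c_\chi:=\Z[G_n]\cap\epsilon_\chi\Q[G_n].$$
Then $A\otimes\mathfrak c_\chi$ is an abelian subvariety of the Weil restriction of $A/K_n$. Define $j_n(A)$ by
\begin{equation}\label{e:j}
p^{j_n(A)}=\Bigl[\,T(A/K_n):\bigoplus_{[\chi]\subset\hat G_n}T(A\otimes\mathfrak c_\chi/K)\Bigr].
\end{equation}
If $\Sha(A/K_n)[p^\infty]$ is finite, this is the index of the subgroup of $A(K_n)$ generated by the torsion, by $A(K)$, and by the kernels of the traces $A(F)\to A(F')$. Here $F/K$ runs through the non-trivial cyclic subextensions of $K_n/K$, and $F'$ is the intermediate field with $[F:F']=p$.

The following is proven in \S\ref{s:growth}, where $A^t$ denotes the dual of $A$.

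\begin{theorem}\label{t:growth}
The numbers
$$e_n-j_n(A)-j_n(A^t)+(d-1)\,n\,r_n$$
form a Greenberg sequence. For large $n$, the corank $r_n$ is a polynomial in $p^n$ of degree at most $d$.
\end{theorem}

\subsection{The index $j_n$}\label{su:iindex}
In \S\ref{s:index} we compute the indices when the coranks grow at most linearly in $p^n$. This gives our main result.

\begin{theorem}\label{t:main}
The sequence $(e_n)$ is a Greenberg sequence in each of the following cases:
\begin{enumerate}
\item[(a)] $r_n$ is bounded;
\item[(b)] $r_n=O(p^n)$ and $A(L)[p^\infty]$ is finite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(I)] $A$ comes from an elliptic curve over $\Q$ with good ordinary reduction at $p$, the field $K$ is imaginary quadratic, and $L$ is its $\Z_p^2$-extension;
\item[(II)] $K$ has characteristic $p$, $A$ is a non-isotrivial elliptic curve, $d=2$, and $L$ contains the constant $\Z_p$-extension of $K$.
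\end{enumerate}
Then there are $a_1,\dots,a_5\in\Q$ such that, for all large $n$,
$$e_n=a_1p^{2n}+a_2np^n+a_3p^n+a_4n+a_5.$$
\end{corollary}

Case (I) includes $p=2$, and it includes the curves whose rank is unbounded along the anticyclotomic $\Z_p$-extension.

\subsection{Notation}\label{su:notation}
Put $\Gamma_n=\Gamma^{p^n}$. For a place $v$ of $K$, choose a place of $L$ above it. Let $\Gamma_v$ be the decomposition group, and let $L_v$ be the union of the corresponding completions of the $K_n$. Archimedean places split completely in $L$, and ramified places have residue characteristic $p$.

Characters in $\hat\Gamma$ take values in $\mu_{p^\infty}$. Their Galois orbits over $\Q$ and over $\Q_p$ are the same. The valuation $\mathsf v$ on $\bar\Q_p$ satisfies $\mathsf v(p)=1$.

The Pontryagin dual of $M$ is $M^\vee$. For a finite $p$-group $M$, put $\ell(M)=\log_p|M|$. If finitely generated $\Z_p$-modules $M$ and $M'$ span the same $\Q_p$-vector space, put
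$$(M:M')=\ell(M/M\cap M')-\ell(M'/M\cap M').$$
For a finitely generated $\Lambda$-module $X$, let $X^{(n)}$ be the quotient of $X_{\Gamma_n}$ by its torsion subgroup. A sequence is \emph{eventually linear} if it equals $an+b$ for large $n$.

For a lattice $W$, write $W_p=W\otimes\Z_p$ and $W^*=\Hom(W,\Z)$. The twist $A\otimes W$ is the form of $A^{\rank W}$ with $(A\otimes W)(L)=A(L)\otimes W$; see \cite{mrs07}. It is an exact functor of $W$, its dual is $A^t\otimes W^*$, and $A\otimes\Z[G_n]$ is the Weil restriction of $A/K_n$.

Cohomology of finite group schemes is flat cohomology. For an abelian variety $B$ over a field $F$ with $K\subset F\subset L$, we write $\Sel_{p^m}(B/F)$ and $\Sel(B/F)$ for the $p^m$- and $p^\infty$-Selmer groups, and we put $\hat S(B/F)=\varprojlim_m\Sel_{p^m}(B/F)$. There are exact sequences
\begin{equation}\label{e:finite}
0\to B(F)[p^\infty]/p^m\to\Sel_{p^m}(B/F)\to\Sel(B/F)[p^m]\to0.
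\end{equation}
If $B(F)[p^\infty]$ is finite, their limit is
\begin{equation}\label{e:compact}
0\to B(F)[p^\infty]\to\hat S(B/F)\to T(B/F)\to0,
\end{equation}
where $T(B/F)$ again denotes the Tate module of $\Sel(B/F)$.

\section{Coherent functors}\label{s:coh}
In this section, a \emph{functor} is a covariant additive functor from lattices to finitely generated $\Z_p$-modules, unless we say otherwise.

Every representation of $G_n$ over $\Q_p$ is defined over $\Q$. So every $\Z_p[G_n]$-module that is free of finite rank over $\Z_p$ has the form $W_p$. Also, $\Hom_\Lambda(W_p,W_p')=\Hom_\Gamma(W,W')\otimes\Z_p$. Thus a functor extends to a $\Z_p$-linear functor on all such modules. In particular, its value at $W$ depends only on $W_p$.

\subsection{Basic properties}\label{su:basic}
For a finitely generated $\Lambda$-module $X$, put $h_X(W)=\Hom_\Lambda(X,W_p)$.

\begin{definition}\label{d:coh}
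A functor $F$ is coherent if there is an exact sequence $h_Y\to h_X\to F\to0$ with $X$ and $Y$ finitely generated. A covariant additive functor $H$ from lattices to cofinitely generated $\Z_p$-modules is cocoherent if $W\mapsto H(W^*)^\vee$ is coherent.
\end{definition}

\begin{lemma}\label{l:abelian}
Kernels and cokernels of natural transformations between coherent functors are coherent, and so are extensions of coherent functors. The same holds for cocoherent functors. In Definition \ref{d:coh}, one may assume that $h_Y\to h_X$ is induced by a homomorphism $X\to Y$.
\end{lemma}

\begin{proof}
The functor $h_Y$ is the union of the representable functors $h_{Y^{(n)}}$. By Yoneda's lemma, the group of natural transformations $h_Y\to F$ is $\varprojlim_nF(Y^{(n)})$. This is exact in $F$, by compactness, so $h_Y$ is projective.

The module $\bar Y=\varprojlim_nY^{(n)}$ is a quotient of $Y$, and $h_{\bar Y}=h_Y$. Taking $F=h_X$, we see that every transformation $h_Y\to h_X$ is induced by a homomorphism $X\to\bar Y$. This proves the last assertion. It also shows that the kernel of the transformation is $h_C$, where $C$ is the cokernel of $X\to\bar Y$.

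The assertions on cokernels and extensions follow from projectivity. For kernels, let $F'$ be presented by $h_{Y'}\to h_{X'}$, and consider first a transformation $h_X\to F'$. Lift it to $h_{X'}$. Its kernel is then the image of the kernel of $h_X\oplus h_{Y'}\to h_{X'}$, and so is a quotient of some $h_C$. Now let $f:F\to F'$ be given, with $F$ a coherent quotient of $h_X$. The case just treated, applied to $h_X\to F\to F'$, gives a surjection $h_C\to\ker f$. Applied to $h_C\to F$, it completes this surjection to a presentation.

The cocoherent case follows by duality.
\end{proof}

\begin{lemma}\label{l:examples}
\begin{enumerate}
\item Let $\Delta\subset\Gamma$ be a closed subgroup, and let $D$ be a discrete $p$-primary $\Delta$-module with $D^\vee$ finitely generated over $\Z_p[[\Delta]]$. Then $W\mapsto\coh^i(\Delta,D\otimes W)$ is cocoherent for all $i\geq0$. Its values are finite if $D^{\Delta'}$ is finite for every open subgroup $\Delta'\subset\Delta$.
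\item Let $N$ be a finitely generated $\Lambda$-module such that $N\otimes_\Lambda W_p$ is finite for every $W$. Then $W\mapsto N\otimes_\Lambda W_p$ is cocoherent.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the involution $\gamma\mapsto\gamma^{-1}$, which affects neither statement.

In (1), the dual functor is $\Tor_i^{\Z_p[[\Delta]]}(D^\vee,W_p)$. A free resolution of $D^\vee$ exhibits it as the homology of a complex of finite sums of copies of $h_\Lambda$, so it is coherent. Under the additional hypothesis, the support of $D^\vee$ contains the kernel of no character of finite order. The $\Tor$ groups then vanish after $p$ is inverted.

In (2), the same argument on supports shows that $\Ext^i_\Lambda(N,W\otimes\Q_p)=0$ for all $i$. So the dual functor $\Hom_\Lambda(N,W\otimes\Q_p/\Z_p)$ equals $\Ext^1_\Lambda(N,W_p)$. This is again computed by a free resolution.
\end{proof}

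\subsection{The summation formula}\label{su:sum}
A \emph{flat} of dimension $d-k$ in $\hat\Gamma$ is a set defined by equations $\chi(\tau_i)=\zeta_i$, $1\leq i\leq k$, where the $\tau_i$ are part of a basis of $\Gamma$ and $\zeta_i\in\mu_{p^\infty}$. A finite Boolean combination of flats is called \emph{constructible}. Such a set is semi-algebraic in Monsky's sense.

\begin{theorem}[{\cite[Theorems 2.6 and 5.6]{mon81}}]\label{t:monsky}
Let $f\in\Lambda$.
\begin{enumerate}
\item The set of $\chi\in\hat\Gamma$ with $\chi(f)=0$ is a finite union of flats.
\item If $\Sigma$ is constructible and $f$ has no zero on $\Sigma$, then $\sum_{\chi\in\Sigma\cap\hat G_n}\mathsf v(\chi(f))$ is a Greenberg sequence.
\end{enumerate}
\end{theorem}

For an ideal $\mathfrak a=(f_1,\dots,f_k)$, put $\mathsf v(\chi(\mathfrak a))=\min_i\mathsf v(\chi(f_i))$.

\begin{lemma}\label{l:ideal}
Theorem \ref{t:monsky} holds with an ideal $\mathfrak a$ in place of $f$.
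\end{lemma}

\begin{proof}
Let $R$ be the unramified extension of $\Z_p$ of degree $k$, with basis $\beta_1,\dots,\beta_k$. Let $f\in\Lambda$ be the norm of $\sum_i\beta_if_i\in R\otimes\Lambda$. Since $\Z_p[\chi]$ is totally ramified over $\Z_p$, the ring $R\otimes\Z_p[\chi]$ is an unramified extension of it with the same basis. Hence $\mathsf v(\chi(f))=k\,\mathsf v(\chi(\mathfrak a))$ for every $\chi$.
\end{proof}

\begin{proposition}\label{p:sum}
If $F$ is coherent, then
$$\sum_{[\chi]\subset\hat G_n}\ell\bigl(F(\Z[\chi])_\tors\bigr)$$
is a Greenberg sequence. For a cocoherent functor the same holds, with the quotient by the maximal divisible subgroup in place of the torsion subgroup.
\end{proposition}

\begin{proof}
Let $F$ be presented by a homomorphism $X\to Y$. Write $Y$ as the quotient of $\Lambda^m$ by the columns of a matrix $P$. Let $P'$ be a matrix whose columns lift generators of the image of $X$.

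Fix $\chi$ and put $\mathcal O=\Z_p[\chi]$. The free quotient of $Y\otimes_\Lambda\mathcal O$ is $\mathcal O^m/M$, where $M$ is the saturation of the column span of $\chi(P)$. A matrix and its transpose have the same elementary divisors. So $F(\Z[\chi])$ has the same torsion length as the quotient of $\mathcal O^m/M$ by the columns of $\chi(P')$.

Suppose that $\chi(P)$ has rank $\rho$ and that the joint matrix $\chi(P\mid P')$ has rank $\rho+\sigma$. Let $\mathfrak a_\rho$ be the ideal of $\rho\times\rho$ minors of $P$. Let $\mathfrak b_{\rho,\sigma}$ be the ideal of minors of $(P\mid P')$ that use $\rho$ columns of $P$ and $\sigma$ columns of $P'$. The exterior products of $\rho$ columns of $\chi(P)$ generate $\chi(\mathfrak a_\rho)\bigwedge^\rho M$. Therefore $\chi(\mathfrak b_{\rho,\sigma})$ is the product of $\chi(\mathfrak a_\rho)$ and the ideal of $\sigma\times\sigma$ minors of the image of $\chi(P')$ in $\mathcal O^m/M$. It follows that
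$$\ell\bigl(F(\Z[\chi])_\tors\bigr)=\sum_{\psi\in[\chi]}\bigl(\mathsf v(\psi(\mathfrak b_{\rho,\sigma}))-\mathsf v(\psi(\mathfrak a_\rho))\bigr).$$

There are finitely many pairs $(\rho,\sigma)$. By Lemma \ref{l:ideal}, the characters with a given pair form a constructible set, and neither ideal has a zero on it. The same lemma now gives the first assertion. The second follows by duality, since $\Z[\chi]^*_p\simeq\Z[\chi]_p$.
\end{proof}

\subsection{Eventually linear sequences}\label{su:linear}

\begin{lemma}\label{l:analytic}
Let $M(x)$ be a matrix of power series over $\Q_p$ that converge near $0$. Suppose $M(p^n)$ has entries in $\Z_p$ for large $n$. Then the torsion length of the cokernel of $M(p^n)$ is eventually linear.
\end{lemma}

\begin{proof}
The valuation at $p^n$ of a non-zero convergent series is eventually linear, and so is the minimum of finitely many such valuations. Apply this to the minors of $M(x)$ whose size is the rank of $M(x)$.
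\end{proof}

\begin{lemma}\label{l:finrank}
Let $\Delta\subset\Gamma$ be a closed subgroup, and let $D$ be a discrete $\Delta$-module that is cofinitely generated over $\Z_p$. If the groups $\coh^i(\Delta\cap\Gamma_n,D)$ are finite, then their lengths are eventually linear in $n$.
\end{lemma}

\begin{proof}
For large $m$ and $n\geq m$ we have $\Delta\cap\Gamma_n=(\Delta\cap\Gamma_m)^{p^{n-m}}$. So it suffices to treat the subgroups $\Delta^{p^n}$.

Let $\gamma_1,\dots,\gamma_k$ be a basis of $\Delta$. For each $j$, the module $D^\vee$ is killed by a distinguished polynomial in $\gamma_j-1$. Hence it has a resolution $0\to N_1\to N_0\to D^\vee\to0$ by $\Delta$-modules that are free of finite rank over $\Z_p$. The homology of $\Delta^{p^n}$ with coefficients in $D^\vee$ is computed by the total Koszul complex of the elements $\gamma_j^{p^n}-1$ on $N_1\to N_0$. For large $n$, the element $\gamma_j^{p^n}$ acts on $N_0$ and $N_1$ as $\exp(p^n\log\gamma_j)$. Apply Lemma \ref{l:analytic} to the differentials.
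\end{proof}

\section{The Selmer groups of twists}\label{s:sel}

\subsection{Local cohomology}\label{su:loc}
For a place $v$ and $i\geq1$, put
$$H_v^i(W)=\coh^i(\Gamma_v,A(L_v)\otimes W).$$
These groups vanish for $i>d+1$.

\begin{lemma}\label{l:local}
The functors $H^i_v$ are cocoherent and have finite values. They vanish identically for all but finitely many $v$. Each $\ell(H_v^i(\Z[G_n]))$ is a Greenberg sequence.
\end{lemma}

In the proof we use the fact that a cohomologically trivial module over a finite group remains so when it is tensored with a $\Z$-free module \cite[Chapter IX]{ser79}.

\subsubsection{The formal group}\label{ss:formal}
Let $v$ be ramified in $L$, and let $\hat A$ be the formal group of $A$ at $v$. The next proof follows the method of Lubin and Rosen \cite{lr78}.

\begin{lemma}\label{l:formal}
We have $\coh^i(\Gamma_v,\hat A(L_v)\otimes W)=0$ for $i\geq2$. The functor $H(W)=\coh^1(\Gamma_v,\hat A(L_v)\otimes W)$ is cocoherent and has finite values. The length of $\coh^1(\Gamma_v\cap\Gamma_n,\hat A(L_v))$ is eventually linear.
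\end{lemma}

\begin{proof}
Let $\breve K$ be the completion of the maximal unramified extension of $K_v$, and let $\varphi$ be its Frobenius automorphism. Over the integers of $\breve K$, the group $\hat A$ is isomorphic to $Y\otimes\hat{\mathbb G}_m$, where $Y$ is a free $\Z_p$-module. The Frobenius acts on $Y$ by an automorphism $u$ whose eigenvalues are Weil numbers of the reduction of $A$, or their inverses \cite[\S4]{maz72}. None of them is a root of unity.

Let $F/K_v$ be a finite extension in $L_v$, with group $G$. The algebra $\breve F=F\otimes_{K_v}\breve K$ is a product of complete fields, with commuting actions of $G$ and $\varphi$. Let $U_F$ be its group of principal units. Filtering by powers of the maximal ideal of $F$ shows that
\begin{equation}\label{e:lang}
0\to\hat A(F)\to Y\otimes U_F\xrightarrow{\ \varphi-1\ }Y\otimes U_F\to0
\end{equation}
is exact. Let $M_F$ be the $p$-adic completion of $\breve F^\times$. There is an exact sequence
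$$0\to U_F\to M_F\to V_F\to0,$$
where $V_F$ is the free $\Z_p$-module on the factors of $\breve F$. These factors have algebraically closed residue fields, so $\breve F^\times$ is cohomologically trivial \cite[Chapter X, \S7]{ser79}. So is $M_F$, because $\breve F^\times\to M_F$ has uniquely $p$-divisible kernel and cokernel.

Let $U$, $M$ and $V$ be the direct limits over $F$. The inertia group is infinite, so $V$ is a $\Q_p$-vector space. It consists of the locally constant functions on the quotient of $\Gamma_v$ by inertia, and $\varphi$ acts on it as an element of $\Gamma_v$ does. Thus $\coh^i(\Gamma_v,Y\otimes U\otimes W)=0$ for $i\geq2$, while for $i=1$ this group is a quotient of the finite-dimensional space $Y\otimes(V\otimes W)^{\Gamma_v}$. On $(V\otimes W)^{\Gamma_v}$ the automorphism $\varphi$ has finite order, so $\varphi-1$ is invertible on $Y\otimes(V\otimes W)^{\Gamma_v}$. The first assertion now follows from \eqref{e:lang}.

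Take $W=\Z$. Since $M_F^G$ consists of norms, $\coh^1(\Gamma_v,U)=\Q_p/\Z_p$. By \eqref{e:lang} for $F=K_v$, the map $\varphi-1$ is onto on $(Y\otimes U)^{\Gamma_v}$. So $H(\Z)$ is the kernel of $u-1$ on $Y\otimes\Q_p/\Z_p$. Apply this over the completion of $K_n$, whose residue degree over $K_v$ we denote by $f_n$. We obtain
$$\ell\bigl(\coh^1(\Gamma_v\cap\Gamma_n,\hat A(L_v))\bigr)=\mathsf v(\det(u^{f_n}-1)).$$
This is finite. It is eventually linear, because either $f_n$ or $f_n/p^n$ is eventually constant.

By Shapiro's lemma, $H(\Z[G_n])$ is finite. By the first assertion, $H$ is right exact, so $H(W)=H(\Z[G_n])\otimes_{\Z[G_n]}W$ whenever $\Gamma_n$ acts trivially on $W$. Hence $N=\varprojlim_nH(\Z[G_n])$ satisfies $N_{\Gamma_n}=H(\Z[G_n])$. It is finitely generated by Nakayama's lemma, and $H(W)=N\otimes_\Lambda W_p$. Now use Lemma \ref{l:examples}(2).
\end{proof}

\subsubsection{The proof of Lemma \ref{l:local}}\label{ss:pflocal}
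We may assume that $\Gamma_v\neq1$, so $v$ is finite. Consider the exact sequence
\begin{equation}\label{e:red}
0\to A^\circ\to A(L_v)\to D\to0
\end{equation}
defined as follows.

If $v$ is ramified, take $A^\circ=\hat A(L_v)$. Then $D$ is the group of points of the reduction of $A$ over the residue field of $L_v$.

If $v$ is unramified, let $A^\circ$ be the group of integral points of the identity component of the N\'eron model. By Lang's theorem and smoothness, this group is cohomologically trivial at each finite level \cite[\S4]{maz72}. So $A^\circ\otimes W$ has no cohomology in positive degrees. The group $D$ is finite, and it is zero if the reduction is good. This gives the vanishing for almost all $v$.

In both cases $D$ is a torsion group, $D[p^\infty]$ is cofinitely generated over $\Z_p$, and the invariants of every open subgroup on $D$ are finite. The first assertion follows from the cohomology sequence of \eqref{e:red} and Lemmas \ref{l:abelian}, \ref{l:examples} and \ref{l:formal}.

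In both cases \eqref{e:red} stays exact on taking invariants under $\Gamma_v\cap\Gamma_n$. Hence, for $i\geq1$, the length of $\coh^i(\Gamma_v\cap\Gamma_n,A(L_v))$ is the sum of the corresponding lengths for $A^\circ$ and $D$. It is eventually linear by Lemmas \ref{l:finrank} and \ref{l:formal}. To obtain $\ell(H^i_v(\Z[G_n]))$, multiply it by the number of places of $K_n$ above $v$. For large $n$ this number is $cp^{kn}$, where $c$ is a constant and $k=d-\rank\Gamma_v\leq d-1$. \qed

\subsection{The control sequences}\label{su:control}
From now on, $X=\Sel(A/L)^\vee$.

\begin{proposition}\label{p:control}
The $\Lambda$-module $X$ is finitely generated. The functor $W\mapsto\Sel(A\otimes W/K)$ is cocoherent, and the restriction map
\begin{equation}\label{e:res}
\Sel(A\otimes W/K)\longrightarrow(\Sel(A/L)\otimes W)^\Gamma
\end{equation}
has finite kernel and cokernel.
\end{proposition}

\begin{proof}
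Put $D=A(L)[p^\infty]$. Let $S'(W)\subset\coh^1(K,A[p^\infty]\otimes W)$ be the inverse image of $\Sel(A/L)\otimes W$. Inflation and restriction, globally and locally, give exact sequences that are natural in $W$:
$$0\to\coh^1(\Gamma,D\otimes W)\to S'(W)\to(\Sel(A/L)\otimes W)^\Gamma\to\coh^2(\Gamma,D\otimes W),$$
$$0\to\Sel(A\otimes W/K)\to S'(W)\to\bigoplus_vH_v^1(W).$$
By Lemmas \ref{l:examples} and \ref{l:local}, the functors $\coh^i(\Gamma,D\otimes W)$ and $\bigoplus_vH^1_v(W)$ are cocoherent with finite values. This proves the assertion on \eqref{e:res}.

The case $W=\Z$ and Nakayama's lemma show that $X$ is finitely generated. The target of \eqref{e:res} is then cocoherent by Lemma \ref{l:examples}. By Lemma \ref{l:abelian}, so are $S'$ and the source of \eqref{e:res}.
\end{proof}

Let $r(\chi)$ be the rank of $T(A\otimes\Z[\chi]/K)$ over $\Z_p[\chi]$. Then $r_n=\sum_{\chi\in\hat G_n}r(\chi)$. Since $A$ and $A^t$ are isogenous, they have the same function $r$.

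\begin{corollary}\label{c:rank}
The number $r(\chi)$ is the rank of $X\otimes_\Lambda\Z_p[\chi]$. For each $k\geq1$, the set where $r(\chi)\geq k$ is a finite union of flats. For large $n$, the corank $r_n$ is a polynomial in $p^n$ of degree at most $d$. The degree is less than $d$ if and only if $X$ is torsion, and this holds if $r(\chi)=0$ for a single $\chi$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{e:res}. So the set where $r(\chi)\geq k$ is the zero set of the $(k-1)$st Fitting ideal of $X$. It is empty for large $k$, and for $k=1$ it is all of $\hat\Gamma$ exactly when $X$ is not torsion. A non-empty intersection of flats is a coset of the dual of a quotient of $\Gamma$. For large $n$ it meets $\hat G_n$ in $cp^{sn}$ elements, where $c$ is a constant and $s$ is the rank of that quotient. Conclude by Lemma \ref{l:ideal} and inclusion--exclusion.
\end{proof}

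\section{The growth formula}\label{s:growth}
We compare the Weil restriction of $A/K_n$ with the twists $A\otimes\Z[\chi]$. The model is the isogeny invariance of the Birch--Swinnerton-Dyer quotient, due to Cassels and Tate \cite[I.7]{mil06}, in the form given in \cite{dd10} for possibly infinite $\Sha$. We use exact sequences in place of isogenies. This keeps all local terms finite in characteristic $p$.

\subsection{Exact sequences of lattices}\label{su:exact}

\subsubsection{Duality}\label{ss:duality}
For every abelian variety $B/K$ there is a natural exact sequence \cite[Main Theorem]{gt07}
\begin{equation}\label{e:ct}
\begin{split}
0\to\Sha(B/K)[p^\infty]&\to\coh^1(K,B)[p^\infty]\\
&\to\bigoplus_v\coh^1(K_v,B)[p^\infty]\to\hat S(B^t/K)^\vee\to0.
\end{split}
\end{equation}
Also, $\coh^2(K_v,B)=0$ for every finite place $v$ \cite[I.3.4, III.7.8]{mil06}.

\begin{lemma}\label{l:h2}
The group $\coh^2(K,B)[p^\infty]$ embeds in $\bigoplus_{v\mid\infty}\coh^2(K_v,B)$, the sum being over the archimedean places.
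\end{lemma}

\begin{proof}
Lift an element of the kernel to $\coh^2(K,B[p^m])$. The lift is trivial at almost all places. It becomes trivial at the others when $m$ is increased, because $\varinjlim_m\coh^2(K_v,B[p^m])=\coh^2(K_v,B)[p^\infty]$. By Poitou--Tate duality \cite{ces15}, the group $\varinjlim_m\Sha^2(K,B[p^m])$ is dual to $\varprojlim_m\Sha^1(K,B^t[p^m])$. The latter consists of elements of $\hat S(B^t/K)$ that are trivial at every place. It is zero by the surjectivity in \eqref{e:ct}.
\end{proof}

\subsubsection{Defects}\label{ss:defect}
Fix an exact sequence of lattices
\begin{equation}\label{e:ses}
0\to W'\to W\to W''\to0.
\end{equation}
An additive functor $F$ to $\Z_p$-modules, of either variance, turns \eqref{e:ses} into a complex with three terms. If its homology is finite, let $\delta(F)$ be the sum of the lengths of the two outer homology groups, minus the length of the middle one.

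The homology is finite if the values of $F$ are finitely or cofinitely generated, since \eqref{e:ses} splits after $p$ is inverted. The following properties are immediate.
\begin{enumerate}
\item[(i)] $\delta$ is additive in exact sequences of functors, and $\delta(F^\vee)=\delta(F)$.
\item[(ii)] If $F$ has finite values, then $\delta(F)=\ell(F(W'))-\ell(F(W))+\ell(F(W''))$.
\item[(iii)] If the values of $F$ are free of finite rank, then
$$\delta(F)=\bigl(F(W')\oplus F(W''):F(W)\bigr)=-\delta(F\otimes\Q_p/\Z_p),$$
where the index is computed with any rational splitting of \eqref{e:ses}.
\end{enumerate}

Write $B=A\otimes W$, $T(W)=T(B/K)$ and $T^t(W)=T(B^t/K)$. Let $Q(W)$ be the quotient of $\Sel(B/K)$ by its divisible part. It is also the quotient of $\Sha(B/K)[p^\infty]$ by its divisible part. Define
\begin{equation}\label{e:b}
\begin{split}
b(W)={}&\ell(Q(W))-\ell(B(K)[p^\infty])-\ell(B^t(K)[p^\infty])\\
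&+\sum_v\sum_{i\geq1}(-1)^{i-1}\ell(H^i_v(W)).
\end{split}
\end{equation}

\begin{proposition}\label{p:add}
We have $b(W')-b(W)+b(W'')=\delta(T)+\delta(T^t)$.
\end{proposition}

\begin{proof}
Let $0\to B'\to B\to B''\to0$ be the sequence of twists. We regard each group attached to $B$ as a functor of $W$.

At an archimedean place the sequence splits. So Lemma \ref{l:h2} shows that $\coh^1(K,B)\to\coh^1(K,B'')$ is onto on $p$-primary parts. By the cohomology sequence, $\delta(B(K)\otimes\Z_p)$ and $\delta(\coh^1(K,B)[p^\infty])$ both equal the length of the cokernel of $B(K)\to B''(K)$.

In the same way, $\delta(\coh^1(K_v,B)[p^\infty])$ is the length $k_v$ of the cokernel of $B(K_v)\to B''(K_v)$. This cokernel is also the kernel of $H^1_v(W')\to H_v^1(W)$. Thus it is finite, and
\begin{equation}\label{e:kv}
k_v=\sum_{i\geq1}(-1)^{i-1}\delta(H^i_v).
\end{equation}
Now \eqref{e:ct} and \eqref{e:compact} give
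$$\delta(\Sha(B/K)[p^\infty])-\delta(B(K)\otimes\Z_p)+\sum_vk_v=\delta(B^t(K)[p^\infty])+\delta(T^t).$$

On the other hand, $\Sel(B/K)$ is an extension of $Q(W)$ by $T(W)\otimes\Q_p/\Z_p$, and also of $\Sha(B/K)[p^\infty]$ by $B(K)\otimes\Q_p/\Z_p$. By (i) and (iii),
$$\delta(Q)-\delta(T)=\delta(\Sha(B/K)[p^\infty])-\delta(B(K)\otimes\Z_p)+\delta(B(K)[p^\infty]).$$
Combine the last two equalities with \eqref{e:kv} and (ii).
\end{proof}

\subsection{The proof of Theorem \ref{t:growth}}\label{su:pfgrowth}
The assertion on $r_n$ is part of Corollary \ref{c:rank}.

Put $W=\Z[G_n]$, and let $\chi_1,\dots,\chi_s$ represent the Galois orbits in $\hat G_n$. Write $\epsilon_i$ and $\mathfrak c_i$ for $\epsilon_{\chi_i}$ and $\mathfrak c_{\chi_i}$. Filter $W$ by the lattices
$$W_i=W\cap(\epsilon_1+\cdots+\epsilon_i)\Q[G_n].$$
Then $W_i/W_{i-1}\simeq\mathfrak a_i:=\epsilon_iW_i$, and $\mathfrak c_i\subset\mathfrak a_i\subset\epsilon_iW=\Z[\chi_i]$. These ideals become principal after tensoring with $\Z_p$, so $b(\mathfrak a_i)=b(\Z[\chi_i])$. Apply Proposition \ref{p:add} to each step of the filtration and use (iii). We get
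\begin{equation}\label{e:tele}
\sum_ib(\Z[\chi_i])-b(W)=\Bigl(\bigoplus_iT(\mathfrak a_i):T(W)\Bigr)+\Bigl(\bigoplus_iT^t(\mathfrak a_i):T^t(W)\Bigr).
\end{equation}

By \eqref{e:j}, the first index on the right is
$$\sum_i\bigl(T(\mathfrak a_i):T(\mathfrak c_i)\bigr)-j_n(A)=\sum_ir(\chi_i)\,\ell(\mathfrak a_i/\mathfrak c_i)-j_n(A).$$
The lattice $W^*$ is isomorphic to $W$, and its maximal isotypic sublattices are the $(\epsilon_iW)^*$. So the second index is
$$\sum_ir(\chi_i)\,\ell(\epsilon_iW/\mathfrak a_i)-j_n(A^t).$$
Thus \eqref{e:tele} becomes
\begin{equation}\label{e:key}
b(W)-j_n(A)-j_n(A^t)+\sum_ir(\chi_i)\,\ell(\epsilon_iW/\mathfrak c_i)=\sum_ib(\Z[\chi_i]).
\end{equation}

Next we evaluate the sum on the left. The order $W$ is self-dual for $p^{-dn}$ times the trace form of $\Q[G_n]$. Hence $\mathfrak c_i$ is $p^{dn}$ times the inverse different of $\Z[\chi_i]$. Its valuation is $dn$ if $\chi_i=1$, and it is $dn-k+1/(p-1)$ if $\chi_i$ has order $p^k>1$. A character of order $p^k$ lies in $\hat G_m$ for exactly $n-k$ values of $m<n$. Therefore
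\begin{equation}\label{e:cond}
\sum_ir(\chi_i)\,\ell(\epsilon_iW/\mathfrak c_i)=(d-1)\,n\,r_n+\sum_{m=0}^{n-1}r_m+\frac{r_n-r_0}{p-1}.
\end{equation}
By Corollary \ref{c:rank}, the last two terms are Greenberg sequences.

The right side of \eqref{e:key} is a Greenberg sequence by Proposition \ref{p:sum}. That proposition applies to the first term of \eqref{e:b} by Proposition \ref{p:control}, and to the local terms by Lemma \ref{l:local}. It applies to the two torsion terms by Lemma \ref{l:examples}(1) with $i=0$; for $B^t$ we also use $\Z[\chi]^*_p\simeq\Z[\chi]_p$.

Finally, $\ell(Q(W))=e_n$. The torsion terms of $b(W)$ are the lengths of $A(K_n)[p^\infty]$ and $A^t(K_n)[p^\infty]$, which are eventually linear by Lemma \ref{l:finrank}. The local terms of $b(W)$ are Greenberg sequences by Lemma \ref{l:local}. The theorem follows from \eqref{e:key} and \eqref{e:cond}. \qed

\section{The index $j_n$}\label{s:index}
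Put $\mathcal T=T(A/L)=\Hom(X,\Z_p)$. Since \eqref{e:res} has finite kernel and cokernel, $T(W)$ is a subgroup of finite index in $(\mathcal T\otimes W)^\Gamma$. In particular, $T(A/K_n)$ has finite index in $\mathcal T^{\Gamma_n}=\Hom(X^{(n)},\Z_p)$.

Let $X^{[n]}$ be the $\Z_p$-dual of $T(A/K_n)$, and let $X(\chi)$ be the free quotient of $X\otimes_\Lambda\Z_p[\chi]$. Both $X^{[n]}$ and $\bigoplus_{[\chi]\subset\hat G_n}X(\chi)$ contain $X^{(n)}$ with finite index. Define
$$\iota_n=\Bigl(\bigoplus_{[\chi]\subset\hat G_n}X(\chi):X^{[n]}\Bigr).$$

\subsection{Preliminary results}\label{su:prelim}

\begin{lemma}\label{l:jiota}
The numbers $j_n(A)-\iota_n$ form a Greenberg sequence.
\end{lemma}

\begin{proof}
The groups $(\mathcal T\otimes\mathfrak c_\chi)^\Gamma$ are the maximal isotypic submodules of $\mathcal T^{\Gamma_n}$, so their duals are the $X(\chi)$. Thus $j_n(A)-\iota_n$ is the sum, over $[\chi]\subset\hat G_n$, of $((\mathcal T\otimes W)^\Gamma:T(W))$ for $W=\Z[\chi]$.

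Denote the map \eqref{e:res} by $f:S_1\to S_2$. The last index is the length of the kernel of $f$ on the divisible part of $S_1$, which is
$$\ell(\ker f)-\ell(\operatorname{coker}f)-\ell(S_1/S_{1,\mathrm{div}})+\ell(S_2/S_{2,\mathrm{div}}).$$
The functors $\ker f$, $\operatorname{coker}f$, $S_1$ and $S_2$ are cocoherent, so Proposition \ref{p:sum} applies.
\end{proof}

Let $\gamma_1,\dots,\gamma_d$ be a basis of $\Gamma$, and put $\nu_n(\gamma)=1+\gamma+\cdots+\gamma^{p^n-1}$.

\begin{lemma}\label{l:over}
Suppose that $D=A(L)[p^\infty]$ is killed by $p^a$ and is fixed by $\Gamma$. Then there are $\Lambda$-submodules $Z_1,\dots,Z_d\subset X$ such that, for every $n$,
$$X^{[n]}=X^{(n)}+p^{-a}\sum_{j=1}^d\nu_n(\gamma_j)Z_j\quad\text{in } X^{(n)}\otimes\Q_p.$$
\end{lemma}

\begin{proof}
The inverse system $(D[p^m])_m$ is pro-zero. By inflation and restriction,
$$\varprojlim_m\coh^1(K_n,A[p^m])=\varprojlim_m\coh^1(L,A[p^m])^{\Gamma_n}.$$
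Suppose a class on the left restricts into $\hat S(A/L)$. At each place, its obstruction to being a Selmer class lies in the Tate module of $\coh^1(\Gamma_v\cap\Gamma_n,A(L_v))$. That group is finite, so the obstruction is zero. Hence $\hat S(A/K_n)=\hat S(A/L)^{\Gamma_n}$.

Let $x\in\mathcal T^{\Gamma_n}$, and lift it to $\tilde x\in\hat S(A/L)$. By \eqref{e:compact}, $x$ lies in $T(A/K_n)$ if and only if the elements $(\gamma_j^{p^n}-1)\tilde x$ of $D$ are all zero. By \eqref{e:finite}, this can be tested in $\Sel_{p^a}(A/L)$. The dual $Y$ of this group sits in an exact sequence
$$0\to X/p^aX\to Y\to D^\vee\to0.$$
We have $(\gamma_j-1)Y\subset X/p^aX$. Let $Z_j$ be its inverse image in $X$.

The element $\tilde x$ defines a character of $Y$ whose restriction to $X/p^aX$ is $p^{-a}x$. It is fixed by $\gamma_j^{p^n}$ if and only if it kills $\nu_n(\gamma_j)(\gamma_j-1)Y$. Thus
$$T(A/K_n)=\{x\in\Hom(X^{(n)},\Z_p)\mid x(\nu_n(\gamma_j)Z_j)\subset p^a\Z_p\text{ for all } j\}.$$
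Take $\Z_p$-duals.
\end{proof}

\subsection{Support on lines}\label{su:lines}
A \emph{line} in $\hat\Gamma$ is the dual of a quotient $\Gamma/H\simeq\Z_p$.

\begin{proposition}\label{p:lines}
Under the hypothesis of Lemma \ref{l:over}, suppose that the non-trivial characters with $r(\chi)>0$ lie on finitely many lines. Then there are $\alpha,\beta,\eta\in\Q$ with $\iota_n=\alpha p^n+\beta n+\eta$ for large $n$.
\end{proposition}

\begin{proof}
Let the lines correspond to distinct subgroups $H_1,\dots,H_k$. Put $\Lambda_i=\Z_p[[\Gamma/H_i]]$, and choose a generator $\sigma_i$ of $\Gamma/H_i$. The double dual $F_i$ of the $\Lambda_i$-module $X\otimes_\Lambda\Lambda_i$ is free. The map $X\otimes_\Lambda\Lambda_i\to F_i$ has torsion kernel and a finite cokernel $C_i$.

Choose $m$ so large that every $\chi$ of order greater than $p^m$ on the $i$th line has the following properties:
\begin{enumerate}
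\item it lies on none of the other lines;
\item $X(\chi)\otimes\Q_p=F_i\otimes_\Lambda\Q_p(\chi)$;
\item $\chi(\gamma_j)\neq1$ whenever $\gamma_j\notin H_i$.
\end{enumerate}
For $n\geq m$, put $\omega_{i,n}=(\sigma_i^{p^n}-1)/(\sigma_i^{p^m}-1)$, and set
$$E=X^{(m)}\oplus\bigoplus_iF_i,\qquad E_n=X^{(m)}\oplus\bigoplus_iF_i/\omega_{i,n}F_i.$$
The module $E_n$ is $\Z_p$-free. By (1) and (2), it contains $X^{(n)}$ with finite index. We compare $E_n$ with each of the two modules in the definition of $\iota_n$.

\medskip\noindent\emph{Step 1: $(E_n:X^{[n]})$ is eventually linear.}
Let $C$ be the cokernel of $X\to E$. The map $X\to\bigoplus_iF_i$ is onto at every non-maximal prime that lies on at most one $\operatorname{Spec}\Lambda_i$. For $i\neq i'$ the group $\Gamma/H_iH_{i'}$ is finite, so $\operatorname{Spec}\Lambda_i\cap\operatorname{Spec}\Lambda_{i'}$ is finite over $\Z_p$. It follows that $C$ is finitely generated over $\Z_p$.

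By (3), the operator $\nu_n(\gamma_j)$ acts on $F_i/\omega_{i,n}F_i$ as $p^n$ if $\gamma_j\in H_i$, and as $0$ otherwise. On $X^{(m)}$ it acts as $p^{n-m}\nu_m(\gamma_j)$. So on $E_n$ it equals $p^{n-m}\theta_j$, where $\theta_j$ is induced by an endomorphism of $E$ that does not depend on $n$. Put $R=\sum_j\theta_j(Z_j)\subset E$. For $n\geq m+a$, Lemma \ref{l:over} shows that $E_n/X^{[n]}$ is the quotient of $C$ by the image of
$$\sum_i\omega_{i,n}F_i+p^{n-m-a}R.$$

Choose distinguished polynomials $g_i\in\Lambda_i$ such that $g_iF_i$ maps to zero in $C$. Then $C$ is a quotient of $X^{(m)}\oplus\bigoplus_iF_i/g_iF_i$, a fixed free $\Z_p$-module of finite rank. On a closed disc containing the zeros of $g_i$ we have, for large $n$,
$$\omega_{i,n}=\frac{\log\sigma_i}{\sigma_i^{p^m}-1}\sum_{t\geq1}\frac{(p^n)^t(\log\sigma_i)^{t-1}}{t!},$$
and the first factor is analytic there. So $\omega_{i,n}$ acts on $F_i/g_iF_i$ by a matrix of convergent power series in $p^n$. Lemma \ref{l:analytic} completes this step.

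\medskip\noindent\emph{Step 2: the index $(\bigoplus X(\chi):E_n)$.}
The characters of $G_m$ contribute a constant. For $t>m$, let $\chi_{i,t}$ be a character of order $p^t$ on the $i$th line. It is unique up to conjugacy.

If $\Phi_{p^t}$ denotes the cyclotomic polynomial, then for $s<t$ the resultant of $\Phi_{p^s}$ and $\Phi_{p^t}$ has valuation $p^s-p^{s-1}$. Hence
$$\Bigl(\bigoplus_{m<t\leq n}F_i\otimes_\Lambda\Z_p[\chi_{i,t}]:F_i/\omega_{i,n}F_i\Bigr)=\rank_{\Lambda_i}(F_i)\sum_{m<t\leq n}(p^{t-1}-p^m).$$
Moreover,
$$\bigl(F_i\otimes_\Lambda\Z_p[\chi_{i,t}]:X(\chi_{i,t})\bigr)=\ell\bigl(C_i/\Phi_{p^t}(\sigma_i)C_i\bigr),$$
and this equals $\ell(C_i/pC_i)$ for large $t$. So the index has the required form. Adding the result of Step 1 gives the proposition.
\end{proof}

\subsection{The main results}\label{su:pfmain}

\subsubsection{The proof of Theorem \ref{t:main}}
In both cases $r_n$ is eventually a polynomial of degree at most $1$ in $p^n$, so $(d-1)nr_n$ is a Greenberg sequence. The hypotheses on $A$ hold for $A^t$ as well. By Theorem \ref{t:growth}, it remains to show that $j_n(A)$ is a Greenberg sequence.

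In case (a), the $\mathcal T^{\Gamma_n}$ form an increasing chain of saturated submodules of $\mathcal T$ of bounded rank. So they stabilize at a finitely generated $\Z_p$-module. The two groups in \eqref{e:j} form increasing chains in that module. Hence $j_n(A)$ is eventually constant.

In case (b), Corollary \ref{c:rank} shows that the set $\Sigma$ where $r(\chi)>0$ is a finite union of points and cosets of lines. Replacing $K$ by $K_m$ only shifts the sequence $(e_n)$, and it replaces $\Sigma$ by the set of restrictions of its elements to $\Gamma_m$. Taking $m$ large, we may therefore assume that $\Sigma\setminus\{1\}$ lies on finitely many lines, and that $\Gamma$ fixes $A(L)[p^\infty]$. Now apply Lemma \ref{l:jiota} and Proposition \ref{p:lines}. \qed

\subsubsection{The proof of Corollary \ref{c:main}}
By Corollary \ref{c:rank} and Theorem \ref{t:main}(b), it is enough to find one $\chi$ with $r(\chi)=0$ and to check that $A(L)[p^\infty]$ is finite.

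Consider case (I). By Rohrlich \cite{roh88}, there is a character $\chi$ of the cyclotomic $\Z_p$-extension of $\Q$ at which the $L$-functions of $A$ and of its twist by $K$ both have non-zero central value. By Kato \cite[\S14]{kat04}, its restriction to $\Gamma$ has $r(\chi)=0$.

Suppose $A(L)[p^\infty]$ were infinite. Then $V_pA$ would have a non-zero subrepresentation on which the Galois group of $K$ acts through $\Gamma$. Unless $A$ has complex multiplication by $K$, the representation $V_pA$ is absolutely irreducible over $K$ \cite{ser68}, so this is impossible. In the remaining case, the Hecke character $\psi$ of $A/K$ would be unramified outside $p$. It is also unramified at $p$, where the reduction is good. But then $\psi((x))=x$ for all $x\in K^\times$, which fails for $x=-1$.

In case (II), the dual Selmer group over the constant $\Z_p$-extension is torsion \cite{ot09}. Corollary \ref{c:rank}, applied to that extension, supplies $\chi$. The group $A(L)[p^\infty]$ is finite by \cite[Theorem 4.2]{blv09}. \qed

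\begin{remark}\label{r:limit}
{\rm The restriction to lines in Proposition \ref{p:lines} cannot be removed by module theory alone. Let $d=2$ and $p\equiv\pm2\pmod5$. Put $f=(\gamma_1-1)^5-(\gamma_2-1)^5$, and take the ideal $(p,f)$ in place of $X$. By Lemma \ref{l:ideal}, the index $(\bigoplus X(\chi):X^{(n)})$ eventually differs from $\dim\F_p[G_n]/(f)$ by a polynomial in $p^n$ and $n$. For large $n$, this dimension is $5p^n-4$ if $n$ is even and $5p^n-6$ if $n$ is odd \cite{mon83}. We do not know whether such behaviour occurs for a Selmer group.}
\end{remark}

\end{document}
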